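\documentclass[a4paper,12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\de}{\partial}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\conv}{conv}

\title{A lower bound for Kelvin's problem\\ in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Kelvin's problem asks for the least interface area per cell in a partition of $\R^3$ into cells of unit volume. The Weaire--Phelan foam uses about $2.644$, and the isoperimetric inequality gives the lower bound $2.4179\ldots$. We prove that every partition uses at least $2.472$, which removes nearly a quarter of this gap. The cells need not be convex, connected or bounded, and no periodicity is assumed. The same bound holds for every finite cluster, with no error term. The proof reduces by slicing to a honeycomb inequality for planar cells of unequal sizes and weights. All its numerical steps can be checked by hand.
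\end{abstract}

\section{Introduction}

In this paper we bound from below the area needed to divide space into cells of equal volume. Our goal is an explicit estimate that improves on the isoperimetric inequality and holds for all partitions. Since balls do not fill space, such an estimate should exist. The difficulty is that the usual tool, Euler's relation, bounds the average number of neighbours of a cell in the plane but not in space. We show that it can be applied to plane sections instead, once each section of each cell has been given a suitable weight.

The problem was posed by Kelvin~\cite{Kel} in 1887. His candidate has area about $2.653$ per unit cell, each interface being counted once. Weaire and Phelan~\cite{WP} found a better foam, with area about $2.644$ (see also~\cite{KS}). Existence of optimal partitions is treated by Morgan~\cite{Mor} and, for fundamental domains, by Choe~\cite{Cho}. The planar problem was solved by Fejes T\'oth for convex cells~\cite{FT2} and by Hales in general~\cite{Hal}. In space, Kusner~\cite{Kus} bounds the number of faces in a foam of minimal surfaces, and Bezdek~\cite{Bez} bounds the area of tilings by convex cells that each contain a unit ball. For Kelvin's problem itself, the best explicit lower bound we know of comes from comparing every cell with a ball, and equals
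\[
\tfrac12(36\pi)^{1/3}=2.4179\ldots
\]

Let us fix the framework. We write $|E|$ for the Lebesgue measure of a set, $P(E)$ for its perimeter and $P(E;U)$ for its perimeter in an open set $U$. The cost of a partition $(E_i)_{i\geq1}$ of $\R^3$ into measurable sets is
\begin{equation}\label{eq:cost}
\liminf_{R\to\infty}\ \frac1{2|B_R|}\sum_iP(E_i;B_R),
\end{equation}
where $B_R$ is the open ball of radius $R$ centred at the origin. Kelvin's constant $\K$ is the infimum of this cost over all partitions into cells of volume one. Our main result is the following inequality.

\begin{theorem}[Lower bound]\label{teo:main}
Let $(E_i)$ be a finite or countable family of disjoint measurable subsets of $\R^3$ with $|E_i|\leq1$, and let $\Om=\bigcup_iE_i$. Then
\begin{equation}\label{eq:main}
\sum_iP(E_i)+\frac15P(\Om)\ \geq\ 4.944\,|\Om|.
\end{equation}
\end{theorem}

The term $P(\Om)$ is negligible on large balls, and we obtain the announced estimate.

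\begin{theorem}[Kelvin's constant]\label{teo:kelvin}
Every partition of $\R^3$ into cells of volume at most one has cost at least $2.472$. In particular $\K\geq2.472$.
\end{theorem}

The total area of a finite cluster, outer walls included, is $\frac12\big(\sum_iP(E_i)+P(\Om)\big)$. Hence~\eqref{eq:main} also contains the next statement.

\begin{theorem}[Finite clusters]\label{teo:cluster}
For every $N\geq1$, the area needed to enclose and separate $N$ unit volumes in $\R^3$ is at least $2.472\,N$.
\end{theorem}

\begin{remark}
We do not determine $\K$, and the optimality of the Weaire--Phelan foam remains open. The reduction used here cannot give more than $2.499$, see Remark~\ref{rem:limit}.
\end{remark}

Several ingredients of the proof are classical. The weights come from the first coordinate of Knothe's map~\cite{Kno}, used as in Gromov's proof of the isoperimetric inequality~\cite{MS}. In the plane we add to the energy of each cell two terms with a nonpositive sum, one for the area exchanged with its neighbours and one for their number. This scheme is that of Fejes T\'oth and Hales~\cite{FT2,Hal}. We also use a shrinking procedure from the theory of coverings~\cite{FT1,BR}.

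The honeycomb theorem itself does not suffice, because the sections have unequal areas and unequal weights. We treat them by removing the cells that have energy to spare and passing to the convex hulls of the others. The spare energy pays for an extra tension along the holes left by the removed cells. This tension prevents the remaining cells from becoming round at no cost.

\medskip
\textbf{Structure of the paper:} Section~\ref{sec:Not} collects the notation and the facts we need on convex hulls and convex sets. The weighted planar inequality is proved in Section~\ref{sec:Planar}. In Section~\ref{sec:Lower} we integrate it over parallel planes and prove Theorems~\ref{teo:main} and~\ref{teo:kelvin}.

\section{Notation and Preliminary Results}\label{sec:Not}

We denote by $\Ha^k$ the $k$-dimensional Hausdorff measure and by $b_+$ the positive part of a number $b$. A \emph{polygonal set} is the interior of a finite union of closed triangles in $\R^2$. \emph{Polyhedral sets} in $\R^3$ are defined in the same way with tetrahedra. A polygonal set has finitely many connected components, and its perimeter is the sum of theirs.

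\subsection{Sets of finite perimeter}
We refer to~\cite{Mag} for the general theory. Perimeter is not affected by null sets, it does not increase under intersection with a convex set, and it satisfies
\begin{equation}\label{eq:submod}
P(E\cup F)+P(E\cap F)\leq P(E)+P(F),\qquad P(E\setminus F)\leq P(E)+P(F).
\end{equation}
We use the density of polyhedral partitions~\cite{Bal,BCG} in the following form, in which the complement of the cluster is regarded as one more cell.

\begin{theorem}\label{teo:density}
Let $E_1,\dots,E_N\subset\R^3$ be disjoint bounded sets of finite perimeter. There are disjoint polyhedral sets $E_1^k,\dots,E_N^k$ such that, as $k\to\infty$,
\[
|E_i^k\triangle E_i|\to0,\qquad P(E_i^k)\to P(E_i),\qquad P\Big(\bigcup_iE_i^k\Big)\to P\Big(\bigcup_iE_i\Big).
\]
\end{theorem}

\subsection{Convex hulls of planar cells}
The first lemma is Steiner's reflection argument.

\begin{lemma}\label{lem:hull}
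Let $A$ be a connected polygonal set and let $C$ be its closed convex hull. Then
\[
P(C)\leq P(A)\qquad\text{and}\qquad 4\pi\big(2|C|-|A|\big)\leq P(A)^2.
\]
\end{lemma}
\begin{proof}
The outer boundary of $A$ is a simple closed polygon $J$, which encloses a set $\hat A\supset A$. It passes through the vertices of $C$ in their cyclic order, so $P(C)\leq\Ha^1(J)\leq P(A)$.

Reflect each arc of $J$ between two consecutive vertices of $C$ in the line through these vertices. The resulting closed curve has length $\Ha^1(J)$ and signed area $|C|+(|C|-|\hat A|)$. The isoperimetric inequality holds for the signed area of any closed curve, and gives
\[
4\pi\big(2|C|-|\hat A|\big)\leq\Ha^1(J)^2.
\]
The set $\hat A\setminus A$ has perimeter $P(A)-\Ha^1(J)$, so that
\[
4\pi\big(|\hat A|-|A|\big)\leq\big(P(A)-\Ha^1(J)\big)^2.
\]
We conclude by adding the two inequalities.
\end{proof}

The hulls of disjoint cells may overlap. The next lemma removes the overlaps while keeping convexity. Its second step is the shrinking procedure of~\cite{FT1,BR}, which we include for completeness.

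\begin{lemma}\label{lem:pieces}
Let $A_1,\dots,A_N$ be disjoint connected polygonal sets with closed convex hulls $C_1,\dots,C_N$. There are compact convex sets $D_i\subset C_i$, each either empty or of positive area, such that
\begin{enumerate}[\quad a)]
\item the $D_i$ have disjoint interiors,
\item $\sum_i|D_i|\geq\sum_i|A_i|$,
\item $P\big(\bigcup_iD_i\big)\leq P\big(\bigcup_iA_i\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a finite family of closed convex polygons \emph{good} if no vertex of one lies on the boundary of another, and any two boundaries meet in at most two points. The first condition implies that two boundaries cross transversally, an even number of times.

\medskip
\textit{Step 1. Approximation by a good family.} Choose connected finite unions of segments $T_i\subset A_i$ such that $Q_i=\conv T_i$ fills $C_i$ up to an arbitrarily small area. We may assume that no three of all their endpoints are collinear. We claim that $(Q_i)$ is good.

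Suppose that $\de Q_1$ and $\de Q_2$ cross at least four times. The set $Q_1\cup Q_2$ is a closed topological disc. Its boundary consists of at least four arcs, taken alternately from $\de Q_1\setminus Q_2$ and $\de Q_2\setminus Q_1$. None of these arcs is a segment, because its endpoints belong to both polygons. Each arc therefore contains a vertex of its polygon, that is, a point of $T_1$ or of $T_2$. So $T_1$ and $T_2$ contain paths in this disc whose endpoints alternate on its boundary. Such paths meet, which is impossible.

\medskip
\textit{Step 2. Shrinking a good family.} We show that for every good family $(Q_i)$ and every $\delta>0$ there are disjoint compact convex subsets of the $Q_i$ with total area at least $|\bigcup_iQ_i|-\delta$. We argue by induction on the number of intersecting pairs. If one polygon is contained in another, we delete it. Otherwise, choose an intersecting pair, say $Q_1,Q_2$, whose intersection $L$ has least area.

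Let $\ell$ be the line through the two crossing points $u,v$ of their boundaries. The arcs $\de Q_2\cap Q_1$ and $\de Q_1\cap Q_2$ bound $L$. They lie respectively in the two closed half-planes $H_1$ and $H_2$ determined by $\ell$, and
\[
Q_1\cup Q_2=(Q_1\cap H_1)\cup(Q_2\cap H_2).
\]
For $j=1,2$, translate $H_j$ into its interior by a small distance $h$, and replace $Q_j$ by its intersection $Q_j'$ with the new half-plane. The polygons $Q'_1$ and $Q'_2$ are disjoint, and the area lost tends to zero with $h$. The condition on vertices holds for all but finitely many $h$. It remains to check the number of crossings.

Suppose that, for some $k\geq3$ and arbitrarily small $h$, the curve $\de Q_k$ crosses $\de Q_1'$ at least four times. At most two of the crossings lie on $\de Q_1$, and at most two on the new side of $Q_1'$. Hence there are exactly two of each kind. The endpoints of the new side then lie outside $Q_k$, and the discarded arc of $\de Q_1$ does not meet $\de Q_k$. Consequently $Q_k$ is disjoint from $\de Q_1\cap H_2$, and in particular from $\de Q_1\cap Q_2$.

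Letting $h\to0$, we see that $Q_k$ contains a point of $Q_1\cap\ell$. This point is interior to $Q_1$, so it lies between $u$ and $v$ and belongs to $Q_2$. Thus the convex set $Q_k\cap Q_2$ meets the interior of $Q_1$ but not its boundary. It is a proper closed subset of $L$ and has smaller area, which contradicts the choice of $L$. The same argument applies to $Q_2'$. The new family is therefore good, and it has fewer intersecting pairs.

\medskip
\textit{Step 3. Conclusion.} By the first two steps and Blaschke's selection theorem, there are compact convex sets $D_i\subset C_i$ with disjoint interiors and $\sum_i|D_i|=|\bigcup_iC_i|$. We replace those of zero area by the empty set. This gives \textit{a)} and \textit{b)}, and $\bigcup_iD_i=\bigcup_iC_i$ up to a null set.

Put $U_0=\bigcup_iA_i$ and $U_k=U_{k-1}\cup C_k$. Up to a null set, $U_{k-1}\cap C_k$ is polygonal. Its component containing $A_k$ has closed convex hull $C_k$, so Lemma~\ref{lem:hull} yields $P(U_{k-1}\cap C_k)\geq P(C_k)$. By~\eqref{eq:submod} we get $P(U_k)\leq P(U_{k-1})$, and \textit{c)} follows.
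\end{proof}

\subsection{Convex sets with few flat sides}
We define numbers $\gamma_n$, for $n\geq3$, by the table
\begin{equation}\label{eq:gamma}
\begin{array}{c|cccccc}
n&3&4&5&6&7&n\geq8\\ \hline
\gamma_n&0.211&0.174&0.132&0.093&0.068&3.28/n^2
\end{array}
\end{equation}

\begin{lemma}\label{lem:wulff}
Let $D$ be a planar convex body whose boundary consists of at most $n$ segments and of a remaining part of length $f$, where $n\geq3$. Then
\[
4\pi|D|\leq(1-\gamma_n)\Big(P(D)+\frac f5\Big)^2.
\]
\end{lemma}
\begin{proof}
Let $\nu_j$ be the outer unit normals of the segments, and set
\[
W=\{\xi\in\R^2:\ |\xi|\leq6/5,\ \ \xi\cdot\nu_j\leq1\text{ for all }j\}.
\]
The support function $h_W$ is at most $6/5$ on unit vectors and at most $1$ at each $\nu_j$. Minkowski's inequality for mixed areas~\cite{Sch} gives
\[
P(D)+\frac f5\ \geq\ \int_{\de D}h_W(\nu)\dd\Ha^1\ \geq\ 2\sqrt{|W|\,|D|}.
\]
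It is enough to show that $\pi/|W|\leq1-\gamma_n$. For $1\leq r\leq6/5$, the set $W$ contains the disc of radius $r$ with at most $n$ caps removed. Hence
\[
|W|\geq\pi r^2-n\Big(r^2\arccos\frac1r-\sqrt{r^2-1}\Big).
\]
For $n=3,4,5$ we take $r=6/5$. The bracket is less than $0.1801$, and $\pi/|W|$ is less than $0.789$, $0.826$ and $0.868$ respectively. For $n\geq6$ we take $r=1/\cos(\pi/n)$ and obtain $\pi/|W|\leq(\pi/n)\cot(\pi/n)$. This is less than $0.907$ for $n=6$, less than $0.932$ for $n=7$, and always less than $1-\pi^2/(3n^2)$.
\end{proof}

\section{Planar Result}\label{sec:Planar}

We consider planar cells carrying a weight $s\in[\sqrt{0.17},1]$. The energy of a cell $A$ with weight $s$ is
\[
\mathcal E(A,s)=s\,P(A)+\frac{|A|^2}{\pi s^2}.
\]
The isoperimetric inequality gives $\mathcal E(A,s)\geq3|A|$, with equality for a disc of radius $s$. We shall replace the constant $3$, on average, by
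\begin{equation}\label{eq:g}
g(s)=3+\eps\Big(\frac{0.017}{s^2}\Big),\qquad
\eps(m)=\min\{0.065+m,\ \ 0.09,\ \ 0.25-4.3\,m\}.
\end{equation}
The variable $m=0.017/s^2$ ranges over $[0.017,0.1]$. The function $g$ is below $3$ for the smallest weights, but these will account for little volume in Section~\ref{sec:Lower}.

\begin{theorem}\label{teo:planar}
Let $A_1,\dots,A_N$ be disjoint polygonal sets with union $O$, and let $s_1,\dots,s_N\in[\sqrt{0.17},1]$. Then
\[
\sum_i\mathcal E(A_i,s_i)+\frac15P(O)\ \geq\ \sum_ig(s_i)\,|A_i|.
\]
\end{theorem}

The proof has four steps. In Step 1 we remove the cells with energy to spare, and in Step 2 we reduce the theorem to an inequality for a single cell. Step 3 checks the constants, and Step 4 proves that inequality.

\begin{proof}
\textit{Step 1. Removing cells.} Splitting a cell into its components, all with the same weight, does not increase the left-hand side and leaves the right-hand side unchanged. We may thus assume that every $A_i$ is connected and nonempty. Let $I$ be the set of indices for which
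\begin{equation}\label{eq:retained}
\frac12s_iP(A_i)+\frac{|A_i|^2}{\pi s_i^2}<g(s_i)|A_i|,
\end{equation}
and let $U=\bigcup_{i\in I}A_i$. Since $s_i>2/5$, we have
\[
\mathcal E(A_i,s_i)\geq g(s_i)|A_i|+\frac15P(A_i)\qquad\text{for }i\notin I.
\]
Moreover $P(U)\leq P(O)+\sum_{i\notin I}P(A_i)$ by~\eqref{eq:submod}. It is therefore enough to prove
\begin{equation}\label{eq:reduced}
\sum_{i\in I}\mathcal E(A_i,s_i)+\frac15P(U)\ \geq\ \sum_{i\in I}g(s_i)|A_i|.
\end{equation}

\medskip
\textit{Step 2. Reduction to one cell.} Apply Lemma~\ref{lem:pieces} to $(A_i)_{i\in I}$. We say that $D_i$ and $D_j$ are neighbours if they share a segment of positive length. Let $f_i$ be the length of the part of $\de D_i$ that is not shared with a neighbour. Then
\begin{equation}\label{eq:sums}
\sum_{i\in I}f_i=P\Big(\bigcup_{i\in I}D_i\Big)\leq P(U),\qquad\sum_{i\in I}\big(|A_i|-|D_i|\big)\leq0.
\end{equation}

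The graph of neighbours is planar, as we see by joining an interior point of each nonempty $D_i$ to the midpoints of its shared segments. If $I$ has at least four elements, we add edges until the graph is a maximal simple planar graph, and we let $n_i$ be the degree of $i$. Otherwise we put $n_i=3$. In both cases $D_i$ has at most $n_i$ neighbours, and by Euler's relation
\begin{equation}\label{eq:euler}
n_i\geq3,\qquad\sum_{i\in I}(n_i-6)\leq0.
\end{equation}
In view of~\eqref{eq:sums} and~\eqref{eq:euler}, inequality~\eqref{eq:reduced} follows by summation from
\begin{equation}\label{eq:cell}
\mathcal E(A_i,s_i)+\frac{f_i}5+\big(|A_i|-|D_i|\big)+0.017\,\pi\,(n_i-6)\ \geq\ g(s_i)|A_i|,\qquad i\in I.
\end{equation}

We fix $i\in I$ and drop the index. We write $m=0.017/s^2$, $\eps=\eps(m)$, $g=3+\eps$ and $\gamma=\gamma_n$, and we introduce the normalized quantities
\[
t=\sqrt{\frac{|A|}{\pi s^2}},\qquad q=\frac{|D|}{\pi s^2},\qquad x=\frac{P(A)}{2\pi s},\qquad X=\frac{P(A)+f/5}{2\pi s}.
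\]
The set $D$ is a convex subset of the hull $C$ of $A$, so $|D|\leq|C|$ and $P(D)\leq P(C)$. The isoperimetric inequality and Lemmas~\ref{lem:hull} and~\ref{lem:wulff} give
\begin{equation}\label{eq:constraints}
t\leq x\leq X,\qquad q\leq\frac{x^2+t^2}2,\qquad q\leq(1-\gamma)X^2.
\end{equation}
These relations also hold if $D$ is empty. Condition~\eqref{eq:retained} reads $x+t^4<gt^2$. As $g\leq3.09$, it implies $x<3.09^2/4$ and $1+t^3<3.09\,t$, whence
\begin{equation}\label{eq:range}
x<2.4,\qquad t>\frac13.
\end{equation}
Finally we divide~\eqref{eq:cell} by $\pi s^2$. Since $s\leq1$, it suffices to show that
\begin{equation}\label{eq:F}
F:=Y+t^4-gt^2+m(n-6)\ \geq\ 0,\qquad\text{where }Y:=2X+t^2-q.
\end{equation}

\medskip
\textit{Step 3. The constants.} Put $b=\gamma-\eps$ and $\Delta=b+m(n-6)$. We claim that
\begin{equation}\label{eq:Delta}
\Delta\geq\max\Big\{0.003,\ \frac47\,b_+^2\Big\}.
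\end{equation}

For $n=6$ we have $\Delta\geq0.093-0.09$. For $n\geq7$, table~\eqref{eq:gamma} and $m\geq0.017$ give $\gamma_n+m(n-7)\geq0.068$, so that $\Delta\geq0.068+m-\eps\geq0.003$. If $n\geq6$ and $b>0$, then also $\Delta\geq b\geq\frac47b^2$. This proves the claim for $n\geq6$.

Let $n\in\{3,4,5\}$ and $m_*=0.16/4.3<0.0373$. On $[m_*,0.1]$ the function $\eps$ is affine and decreases from $0.09$ to $-0.18$. On this interval the left-hand side of~\eqref{eq:Delta} is affine in $m$ and the right-hand side is convex, so we only have to check the endpoints:
\[
\begin{array}{c|ccc|ccc}
&\multicolumn{3}{c|}{m=m_*}&\multicolumn{3}{c}{m=0.1}\\
n&b&\Delta\geq&\frac47b^2\leq&b&\Delta&\frac47b^2\leq\\ \hline
3&0.121&0.0091&0.0084&0.391&0.091&0.088\\
4&0.084&0.0094&0.0041&0.354&0.154&0.072\\
5&0.042&0.0047&0.0011&0.312&0.212&0.056
\end{array}
\]
For $m<m_*$ we write~\eqref{eq:Delta} as $\min\{b-0.003,\ b-\frac47b^2\}\geq m(6-n)$. Here $b$ lies between its value at $m_*$ and $0.13$, and the left-hand side increases with $b$ in this range. The claim thus follows from the case $m=m_*$.

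\medskip
\textit{Step 4. Proof of~\eqref{eq:F}.}

\smallskip
\textit{Step 4.1. Large cells.} By~\eqref{eq:constraints} we have $Y\geq2X-x^2/2+t^2/2$. Suppose that $X\geq1.6$. Since $x\leq\min\{X,2.4\}$, we get $2X-x^2/2\geq1.92$. Minimizing over $t$,
\[
F\geq1.92+t^4-(2.5+\eps)t^2-3m\geq1.92-\frac{(2.5+\eps)^2}4-3m.
\]
If $m\leq0.06$, this is at least $1.92-1.68-0.18>0$. If $m\geq0.06$, then $\eps<0$ and it is at least $1.92-1.57-0.3>0$.

From now on $X<1.6$. The constraints~\eqref{eq:constraints} give $Y\geq\max\{Y_1(X),Y_2(X)\}$, where
\[
Y_1(X)=2X-(1-\gamma)X^2+t^2,\qquad Y_2(X)=2X-\frac{X^2}2+\frac{t^2}2.
\]
The function $Y_2$ increases on $[0,2]$, so $Y\geq Y_2(t)=2t$. Since $t^2+2/t$ increases for $t\geq1$, we obtain for $t\geq4/3$
\[
F\geq t^2\Big(t^2+\frac2t-3.09\Big)-0.3\geq\frac{16}9\cdot0.187-0.3>0.
\]
By~\eqref{eq:range}, we are left with the range $1/3<t<4/3$.

\smallskip
\textit{Step 4.2. Elimination of $X$.} We show that
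\begin{equation}\label{eq:Y}
Y\geq2t+\gamma\min\{t^2,\ 2t-t^2\}.
\end{equation}
Define $\eta$ by $(1+\eta)^2(1-2\gamma)=1$, $\eta>0$. Since $\gamma\leq0.211$, we have $\eta<1/3$, and hence
\[
\eta-\gamma=\eta^2\,\frac{3+2\eta}{2(1+\eta)^2}\geq\eta^2.
\]
The functions $Y_1$ and $Y_2$ agree at $X_*=(1+\eta)t$. We use the concavity of $Y_1$ if $t\leq X\leq X_*$, and the monotonicity of $Y_2$ if $X\geq X_*$. In both cases $Y\geq\min\{Y_1(t),Y_2(X_*)\}$. Now $Y_1(t)=2t+\gamma t^2$, while
\[
Y_2(X_*)-2t-\gamma(2t-t^2)=(\eta-\gamma)(2t-t^2)-\frac{\eta^2t^2}2\geq\eta^2t\Big(2-\frac{3t}2\Big)\geq0.
\]
This proves~\eqref{eq:Y}.

\smallskip
\textit{Step 4.3. Elimination of $t$.} Put $u=t^2-1$ and observe that
\[
2t+t^4-3t^2=\Big(1-\frac1{(t+1)^2}\Big)u^2.
\]
If $1/3<t\leq1$, then $u\leq0$ and~\eqref{eq:Y} yields
\[
F\geq\frac7{16}u^2+bu+\Delta\geq\Delta-\frac47\,b_+^2.
\]
If $t\geq1$, then $u\geq0$. Writing $2t-t^2=1-u^2/(t+1)^2$ in~\eqref{eq:Y}, we obtain
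\[
F\geq\Big(1-\frac{1+\gamma}{(t+1)^2}\Big)u^2-\eps u+\Delta\geq0.69\,u^2-0.09\,u+\Delta\geq\Delta-0.003.
\]
In both cases $F\geq0$ by~\eqref{eq:Delta}, and the theorem is proved.
\end{proof}

\section{Lower Bound}\label{sec:Lower}

\subsection{Slicing a cell}
We compare each cell with the part of the unit ball that lies between the heights $-c_0$ and $c_0$, where $c_0=0.91$. Since $1-c_0^2>0.17$, the radii of its horizontal sections are admissible weights. Its volume and the corresponding average of $g$ are
\[
V=\pi\int_{-c_0}^{c_0}(1-c^2)\dd c,\qquad\bar g=\frac\pi V\int_{-c_0}^{c_0}g\big(\sqrt{1-c^2}\big)(1-c^2)\dd c.
\]
For $E\subset\R^3$ and $z\in\R$ we write $E^z=\{y\in\R^2:(y,z)\in E\}$. If $E$ is polyhedral, then $E^z$ is polygonal for all but finitely many $z$.

\begin{lemma}\label{lem:slice}
Let $E$ be a polyhedral set with $0<|E|\leq V$. There is a continuous function $s:\R\to[\sqrt{0.17},1]$ such that
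\[
P(E)\geq\int_\R\mathcal E\big(E^z,s(z)\big)\dd z\qquad\text{and}\qquad\int_\R g\big(s(z)\big)|E^z|\dd z=\bar g\,|E|.
\]
\end{lemma}
\begin{proof}
Define $c(z)\in[-c_0,c_0]$ by
\[
\frac\pi V\int_{-c_0}^{c(z)}(1-\tau^2)\dd\tau=\frac1{|E|}\int_{-\infty}^z|E^\zeta|\dd\zeta,
\]
and set $s=\sqrt{1-c^2}$. The function $c$ is nondecreasing and Lipschitz, and for almost every $z$
\begin{equation}\label{eq:knothe}
\pi s(z)^2c'(z)=\frac V{|E|}\,|E^z|\geq|E^z|.
\end{equation}
The second assertion follows by the change of variables $c=c(z)$.

Let $\nu=(\nu',\nu_3)\in\R^2\times\R$ be the outer unit normal of $E$. Since $s^2+c^2=1$, we have $1\geq s|\nu'|+c\,\nu_3$ on $\de E$. We integrate, using the coarea formula for the first term and the divergence theorem for the second:
\[
P(E)\geq\int_\R s(z)P(E^z)\dd z+\int_\R c'(z)|E^z|\dd z.
\]
Together with~\eqref{eq:knothe}, this is the first assertion.
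\end{proof}

\subsection{Evaluation of the constant}
\begin{lemma}\label{lem:constant}
We have $\bar g\,V^{1/3}>4.944$.
\end{lemma}
\begin{proof}
Let $S(c)=c-c^3/3$, so that $V=2\pi S(c_0)$. With $s^2=1-c^2$, definition~\eqref{eq:g} reads
\[
s^2\big(g(s)-3\big)=\min\{0.065\,s^2+0.017,\ \ 0.09\,s^2,\ \ 0.25\,s^2-0.0731\}.
\]
The three expressions give the minimum on $[0,c_1]$, $[c_1,c_2]$ and $[c_2,c_0]$ respectively, where $c_1^2=0.32$ and $c_2^2=0.543125$. Therefore
\begin{align*}
(\bar g-3)S(c_0)={}&0.065\,S(c_1)+0.017\,c_1+0.09\big(S(c_2)-S(c_1)\big)\\
&+0.25\big(S(c_0)-S(c_2)\big)-0.0731\,(c_0-c_2).
\end{align*}
With errors below $10^{-5}$, we have $c_1=0.56569$, $c_2=0.73697$ and
\[
S(c_1)=0.50535,\qquad S(c_2)=0.60355,\qquad S(c_0)=0.65881.
\]
It follows that $(\bar g-3)S(c_0)>0.0524$, so $\bar g>3.0795$. Moreover $V>4.1393>1.6056^3$, and $3.0795\cdot1.6056>4.944$.
\end{proof}

\subsection{Proof of the main results}

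\begin{proof}[Proof of Theorem~\ref{teo:main}]
\textit{Step 1. Polyhedral clusters.} Let $E_1,\dots,E_N$ be disjoint polyhedral sets with $0<|E_i|\leq V$, and let $s_i$ be the functions given by Lemma~\ref{lem:slice}. By the coarea formula, $P(\Om)\geq\int P(\Om^z)\dd z$. Applying Theorem~\ref{teo:planar} in almost every horizontal plane, we find
\begin{align*}
\sum_iP(E_i)+\frac15P(\Om)&\geq\int_\R\Big(\sum_i\mathcal E\big(E_i^z,s_i(z)\big)+\frac15P(\Om^z)\Big)\dd z\\
&\geq\sum_i\int_\R g\big(s_i(z)\big)|E_i^z|\dd z=\bar g\,|\Om|.
\end{align*}
If the volumes are at most $v$ instead of $V$, a dilation gives the same inequality with the constant $\bar g\,(V/v)^{1/3}$. By Lemma~\ref{lem:constant}, this exceeds $4.944\,v^{-1/3}$.

\medskip
\textit{Step 2. General families.} We may assume that $\sum_iP(E_i)<\infty$. For finitely many bounded cells, \eqref{eq:main} follows from Theorem~\ref{teo:density} and Step~1, with $v\to1$. For finitely many arbitrary cells, we apply this to the sets $E_i\cap B_R$ and let $R\to\infty$, recalling that intersection with $B_R$ does not increase perimeter. For a countable family we apply the result to the first $N$ cells and let $N\to\infty$, using
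\[
P\Big(\bigcup_{i\leq N}E_i\Big)\leq P(\Om)+\sum_{i>N}P(E_i).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:kelvin}]
Let $R$ be such that $\sum_iP(E_i;B_R)$ is finite. The inner traces on $\de B_R$ of the characteristic functions of the cells have sum at most one, so
\[
\sum_iP(E_i\cap B_R)\leq\sum_iP(E_i;B_R)+4\pi R^2.
\]
Theorem~\ref{teo:main}, applied to the sets $E_i\cap B_R$, gives
\[
\sum_iP(E_i;B_R)\geq4.944\,|B_R|-\frac65\cdot4\pi R^2.
\]
This also holds when the left-hand side is infinite. Dividing by $2|B_R|$ and letting $R\to\infty$, we see that the cost~\eqref{eq:cost} is at least $2.472$.
\end{proof}

\begin{remark}\label{rem:limit}
The constants in~\eqref{eq:g} were chosen to keep the verification short, and tuning them can only bring a limited gain. Test Theorem~\ref{teo:planar} on large patches of regular hexagons with a common weight $s$ and the best size. This shows that any admissible function satisfies $g(s)\leq3(2\sqrt3/\pi)^{1/3}$. Since $V\leq4\pi/3$, the resulting bound on $\K$ stays below $2.499$.
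\end{remark}

\begin{thebibliography}{99}
\bibitem{Bal} S.~Baldo. Minimal interface criterion for phase transitions in mixtures of Cahn--Hilliard fluids. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 7:67--90, 1990.
\bibitem{BR} R.~P. Bambah and C.~A. Rogers. Covering the plane with convex sets. \emph{J. London Math. Soc.}, 27:304--314, 1952.
\bibitem{Bez} K.~Bezdek. On a strong version of the Kepler conjecture. \emph{Mathematika}, 59:23--30, 2013.
\bibitem{BCG} A.~Braides, S.~Conti, and A.~Garroni. Density of polyhedral partitions. \emph{Calc. Var. Partial Differential Equations}, 56:Art.~28, 2017.
\bibitem{Cho} J.~Choe. On the existence and regularity of fundamental domains with least boundary area. \emph{J. Differential Geom.}, 29:623--663, 1989.
\bibitem{FT1} L.~Fejes T\'oth. Some packing and covering theorems. \emph{Acta Sci. Math. (Szeged)}, 12A:62--67, 1950.
\bibitem{FT2} L.~Fejes T\'oth. \emph{Regular Figures}. Pergamon Press, 1964.
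\bibitem{Hal} T.~C. Hales. The honeycomb conjecture. \emph{Discrete Comput. Geom.}, 25:1--22, 2001.
\bibitem{Kno} H.~Knothe. Contributions to the theory of convex bodies. \emph{Michigan Math. J.}, 4:39--52, 1957.
\bibitem{Kus} R.~Kusner. The number of faces in a minimal foam. \emph{Proc. Roy. Soc. London Ser. A}, 439:683--686, 1992.
\bibitem{KS} R.~Kusner and J.~M. Sullivan. Comparing the Weaire--Phelan equal-volume foam to Kelvin's foam. \emph{Forma}, 11:233--242, 1996.
\bibitem{Mag} F.~Maggi. \emph{Sets of Finite Perimeter and Geometric Variational Problems}. Cambridge University Press, 2012.
\bibitem{MS} V.~D. Milman and G.~Schechtman. \emph{Asymptotic Theory of Finite Dimensional Normed Spaces}, with an appendix by M.~Gromov. Lecture Notes in Math. 1200, Springer, 1986.
\bibitem{Mor} F.~Morgan. Existence of least-perimeter partitions. \emph{Philos. Mag. Lett.}, 88:647--650, 2008.
\bibitem{Sch} R.~Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}. Cambridge University Press, second edition, 2014.
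\bibitem{Kel} W.~Thomson (Lord Kelvin). On the division of space with minimum partitional area. \emph{Philos. Mag.}, 24:503--514, 1887.
\bibitem{WP} D.~Weaire and R.~Phelan. A counter-example to Kelvin's conjecture on minimal surfaces. \emph{Philos. Mag. Lett.}, 69:107--110, 1994.
\end{thebibliography}

\end{document}
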